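\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
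\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\free}{\Psi^{\mathrm{free}}}
\newcommand{\pscal}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\| #1\|}
\newcommand{\nnorm}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
  \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title[A short proof for the inverse problem of TDDFT]{A short proof for the inverse problem of time-dependent density functional theory on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lauritsen, Lewin and Oldenburg that a positive density on the torus, analytic in space and $C^2$ in time, is generated for short times by a unique analytic external potential. The assumptions are unchanged, so every square-integrable interaction is allowed. Once the wavefunction is split according to its total momentum, the potential is given by the contraction principle in a weighted $\ell^1$ space.
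\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Time-dependent density functional theory (TDDFT) replaces the wavefunction of $N$ electrons by their one-particle density. It rests on an inverse problem: given an initial state and a trajectory $\rho(t,x)$, find the external potential $V(t,x)$ under which the Schrödinger evolution has the density $\rho$. The classical arguments of Runge and Gross~\cite{RG84} and of van Leeuwen~\cite{Lee99} use power series in time, which are problematic for Coulomb systems~\cite{FLLS16}. The question was later recast as a nonlinear Schrödinger equation~\cite{MTWB10} and as a fixed-point problem for $V$~\cite{RL11}, but both formulations lose derivatives.

On the torus, the problem was solved for space-analytic densities by Lauritsen, Lewin and Oldenburg~\cite{LLO26a,LLO26b}. They introduced two ideas. The first is to write van Leeuwen's \emph{force-balance equation} as
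\begin{equation}\label{eq:intro}
-2\nabla\cdot(\rho\nabla V)=Q_\Psi-\partial_t^2\rho-\Delta^2\rho,
\end{equation}
where $Q_\Psi$ is quadratic in the wavefunction $\Psi$ and the prescribed density is used everywhere else, including in the term $\Delta^2\rho$. Only one derivative is then lost. The second, inspired by~\cite{Hun86}, is to ask for analyticity of $\Psi$ in the center of mass alone. Their proof goes on to develop a calculus in a scale of analytic Hilbert spaces, establishes the regularity of the direct problem, and ends with a Cauchy--Kovalevskaya argument in the form of~\cite{BG77}. Le Bouëdec~\cite{LeB26} independently treated the Vlasov--Poisson analogue, also by a Cauchy--Kovalevskaya method.

More recently, Lauritsen, Lewin and Oldenburg~\cite{LLO26c} reached densities of finite Sobolev regularity by an energy method. They add a regularizing term to the potential, truncate the equation, prove a priori bounds and pass to the limit. Uniqueness is a separate argument, and the bilinear and elliptic estimates are adapted from~\cite{LLO26a}. This second theorem does not contain the first. It gives a potential in $H^2$ rather than an analytic one, and it assumes $V_{ee}^2\leq C(1-\Delta)$ for the interaction rather than $V_{ee}\in L^2$.

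Here we give a \textbf{short and self-contained proof of the theorem of~\cite{LLO26a}, at full strength}. We keep the two ideas above and replace the analysis that follows them. Our observation is that, if $\Psi$ is split into \textbf{sectors of fixed total momentum}, every term of the problem is dominated by a convolution of scalar sequences, and the loss of derivatives becomes one explicit factor under a time integral. Existence and uniqueness then come from a single contraction in a weighted $\ell^1$ space. We need no scale of spaces, no approximation or compactness argument, and no regularity theory beyond the textbook $H^2$ theory of the linear Schrödinger equation.

\medskip

\paragraph{\textbf{Outline.}} Section~\ref{sec:main} contains the theorem, the ideas of the proof and their origin. The force-balance equation is derived in Section~\ref{sec:force}. Section~\ref{sec:bounds} proves three bounds in momentum space, from which the theorem is deduced in Section~\ref{sec:proof}.

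%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main result}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Lambda=\R^D/\Z^D$ with $D\in\{1,2,3\}$, and let $\Gamma=2\pi\Z^D$ and $\Gamma^*=\Gamma\setminus\{0\}$. For $k\in\Gamma$ we write $\hat f(k)=\int_\Lambda f(x)e^{-ik\cdot x}\,\rd x$ and $\pscal{k}=\sqrt{1+|k|^2}$. Scalar products are antilinear on the left. Given a real, even interaction $V_{ee}\in L^2(\Lambda)$ and a real potential $V$, we set
\[
\cT=-\sum_{j=1}^N\Delta_{x_j},\qquad
\cW=\sum_{1\leq j<j'\leq N}V_{ee}(x_j-x_{j'}),\qquad
\cV=\sum_{j=1}^NV(x_j),
\]
as well as $\cH_0=\cT+\cW$ and $\norm{\Psi}_{H^m}=\norm{(1+\cT)^{m/2}\Psi}_{L^2}$. We study the equation
\begin{equation}\label{eq:SE}
i\partial_t\Psi(t)=\big(\cH_0+\cV(t)\big)\Psi(t),\qquad\Psi(0)=\Psi_0,
\end{equation}
in the space $L^2_a(\Lambda^N)$ of antisymmetric functions. The density and the current are
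\[
\rho_\Psi(x)=N\int_{\Lambda^{N-1}}|\Psi(x,X)|^2\,\rd X,\qquad
j_\Psi(x)=2N\operatorname{Im}\int_{\Lambda^{N-1}}\overline{\Psi(x,X)}\,\nabla_x\Psi(x,X)\,\rd X.
\]

We use two textbook facts about~\eqref{eq:SE}. First, $\cW$ is infinitesimally $\cT$-bounded, because $\norm{f}_{L^\infty}\leq\varepsilon\norm{\Delta f}_{L^2}+C_\varepsilon\norm{f}_{L^2}$ on $\Lambda$. By the Kato--Rellich theorem~\cite[Thm.~X.12]{RS75}, $\cH_0$ is self-adjoint on $H^2$, with a graph norm equivalent to the $H^2$ norm. Hence $e^{-it\cH_0}$ is strongly continuous on $H^2$ and
\begin{equation}\label{eq:Kato}
\norm{\cW\Psi}_{L^2}+\norm{e^{-it\cH_0}\Psi}_{H^2}\leq C\norm{\Psi}_{H^2}\qquad\text{for all }t\in\R.
\end{equation}
Second, let $\Psi_0\in H^2$ and let $V\in C^0([0,\tau];C^2(\Lambda))$ be real, so that $\cV(t)$ is bounded on $H^2$. Then the Dyson series~\cite[Sec.~X.12]{RS75} gives the unique solution $\Psi^V\in C^0([0,\tau];H^2)\cap C^1([0,\tau];L^2)$ of~\eqref{eq:SE}. It keeps the $L^2$ norm and the antisymmetry of $\Psi_0$, and it is the only solution in $C^0([0,\tau];H^2)$ of Duhamel's equation
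\begin{equation}\label{eq:Duhamel}
\Psi=\free+\cI_V\Psi,
\end{equation}
where
\[
\free(t)=e^{-it\cH_0}\Psi_0,\qquad(\cI_V\Psi)(t)=-i\int_0^te^{-i(t-r)\cH_0}\,\cV(r)\Psi(r)\,\rd r.
\]

\subsection{The inverse problem}

The statement uses the spaces of~\cite{LLO26a}.

\begin{definition}[Analytic spaces]
Let $\cP=-i\sum_{j=1}^N\nabla_{x_j}$ be the total momentum. For $\sigma>0$, the space $\cB_\sigma$ consists of the $\Psi\in L^2_a(\Lambda^N)$ with finite norm $\norm{e^{\sigma|\cP|}\Psi}_{H^2}$. For $N=1$ this space is called $\cA_\sigma$.
\end{definition}

\begin{theorem}[{The inverse problem \cite[Thm.~2.13]{LLO26a}}]\label{thm:main}
Assume that $V_{ee}\in L^2(\Lambda)$ is real and even. Fix $T,\sigma,c>0$, a normalized $\Psi_0\in\cB_\sigma$, and a function $\rho\in C^2([0,T];\cA_\sigma)$ such that
\begin{itemize}
\item $\int_\Lambda\rho(t)=N$ and $\rho(t)\geq c$ for every $t\in[0,T]$,
\item $\rho(0)=\rho_{\Psi_0}$ and $\partial_t\rho(0)=-\nabla\cdot j_{\Psi_0}$.
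\end{itemize}
Then the following holds.
\begin{enumerate}[(i),leftmargin=*]
\item \emph{(Existence)} There are $T'\in(0,T]$, $\sigma'\in(0,\sigma]$ and a real $V\in C^0([0,T'];\cA_{\sigma'})$ such that $\rho_{\Psi^V(t)}=\rho(t)$ on $[0,T']$.
\item \emph{(Uniqueness)} Let $T''\in(0,T']$ and $\sigma''\in(0,\sigma']$. If a real $\tilde V\in C^0([0,T''];\cA_{\sigma''})$ satisfies $\rho_{\Psi^{\tilde V}(t)}=\rho(t)$ and $\int_\Lambda\tilde V(t)=\int_\Lambda V(t)$ on $[0,T'']$, then $\tilde V=V$ on $[0,T'']$.
\end{enumerate}
\end{theorem}

The potential we construct has mean zero at all times. From now on the data are as in the theorem. Constants $C$ may depend on these data, but not on momenta or on the length $\tau$ of the time interval under consideration.

\begin{remark}[Other dimensions and interactions]
The conditions $D\leq3$ and $V_{ee}\in L^2$ serve only to apply the Kato--Rellich theorem. The proof works in any dimension, for any real function $\cW$ that is invariant under permutations and simultaneous translations of the particles and is $\cT$-bounded with relative bound less than one.
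\end{remark}

\begin{remark}[Iteration scheme]
Our fixed-point iteration alternates between solving~\eqref{eq:SE} for $\Psi$ and solving~\eqref{eq:intro} for $V$. This is the norm-preserving variant of the scheme of~\cite{RL11} studied in~\cite{LLO26b}. There its convergence takes a further induction on top of~\cite{LLO26a}. Here it is part of the proof.
\end{remark}

\subsection{Ideas of proof}

Let $\Pi_p$ be the orthogonal projection onto the functions of total momentum $p\in\Gamma$. We measure a wavefunction by the sequence $\norm{\Pi_p\Psi}_{H^2}$ and a potential by the sequence $|k||\hat V(k)|$, that is, by its force. In these terms the map $\Psi\mapsto V_\Psi$ obtained by solving~\eqref{eq:intro} is dominated by convolutions and loses nothing. The product $\cV\Psi$ is dominated by $\pscal{p}$ times a convolution, and this factor $\pscal{p}$ is the whole loss of derivatives. It involves only the outgoing momentum and it occurs under the time integral in $\cI_V$. An exponential weight that decreases in time therefore removes it, since for $s,\tau>0$
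\begin{equation}\label{eq:gain}
\int_0^t\pscal{p}\,e^{-s\pscal{p}(t-r)/\tau}\,\rd r\leq\frac{\tau}{s}.
\end{equation}
In order to use~\eqref{eq:gain} for each $p$ separately, we take the supremum in time \emph{before} summing over $p$. The map $V\mapsto V_{\Psi^V}$ is then a contraction for small $\tau$.

\begin{remark}[Comparison with the literature]
The statements of Section~\ref{sec:force} come from~\cite{Lee99} and~\cite[Prop.~5.1 and Sec.~6.6]{LLO26a}, with the interaction term written as in~\cite{LLO26c}. We reprove them one Fourier mode at a time.

The new step is Lemma~\ref{lem:sectors}, together with the choice of norms that it permits. It replaces the product, density and $Q_\Psi$ estimates of~\cite[Lems.~4.2, 4.5 and 5.2]{LLO26a}. Lemma~\ref{lem:K} replaces the analysis of $\rho^{-1/2}$ and of the elliptic operator in~\cite[Secs.~6.1 and 6.2]{LLO26a}, and~\eqref{eq:gain} replaces the Baouendi--Goulaouic space. The theorem on the direct problem~\cite[Thm.~2.3]{LLO26a}, which enters the original proof, is neither used nor reproved.

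The tools we combine with Lemma~\ref{lem:sectors} are known. Lemma~\ref{lem:K} is an instance of Jaffard's theorem~\cite{Jaf90}, and we prove it by the Combes--Thomas argument~\cite{CT73}. A related commutator bound for the same operator appears in~\cite{LeB26}. Weighted $\ell^1$ norms with the time supremum inside the sum go back to Duchon and Robert~\cite{DR88}; see~\cite{Amb18} for the torus. A shrinking radius of analyticity is the usual Cauchy--Kovalevskaya mechanism, also present in~\cite{LLO26a,LeB26}. Implementing it directly with Fourier weights is familiar in fluid mechanics, see for instance~\cite{Che04,GN19}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The force-balance equation}\label{sec:force}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $V\in C^0([0,\tau];\cA_{\sigma'})$ is any real potential, with $0<\tau\leq T$ and $\sigma'>0$. For $h\in L^1(\Lambda)$ we write $K_hV=-\nabla\cdot(h\nabla V)$, so that
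\begin{equation}\label{eq:K}
\hat{K_hV}(k)=\sum_{l\in\Gamma^*}k\cdot l\;\hat h(k-l)\,\hat V(l).
\end{equation}
For $k\in\Gamma^*$ and $\Phi,\Psi\in H^2(\Lambda^N)$ we define
\begin{multline}\label{eq:q}
q_k(\Phi,\Psi)=-2N\int_{\Lambda^N}e^{-ik\cdot x_1}\Big(2\,(k\cdot\nabla_{x_1}\overline\Phi)(k\cdot\nabla_{x_1}\Psi)\\
+\cW\,\big(|k|^2+ik\cdot\nabla_{x_1}\big)(\overline\Phi\,\Psi)\Big).
\end{multline}
By~\eqref{eq:Kato} this form is bounded on $H^2\times H^2$, and it satisfies $\overline{q_k(\Phi,\Psi)}=q_{-k}(\Psi,\Phi)$. The numbers $q_k(\Psi,\Psi)$ are the Fourier coefficients of the term $Q_\Psi$ in~\eqref{eq:intro}.

\begin{proposition}[Force-balance equation]\label{prop:force}
The solution $\Psi=\Psi^V$ obeys the continuity equation $\partial_t\rho_\Psi=-\nabla\cdot j_\Psi$. For each $k\in\Gamma^*$, the coefficient $\hat{\rho_\Psi}(k)$ is $C^2$ in time and
\begin{equation}\label{eq:force}
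\big(\partial_t^2+|k|^4\big)\hat{\rho_\Psi}(k)=q_k(\Psi,\Psi)-2\,\hat{K_{\rho_\Psi}V}(k).
\end{equation}
\end{proposition}

\begin{corollary}[Equation for the potential]\label{cor:criterion}
The solution $\Psi=\Psi^V$ has the density $\rho$ on $[0,\tau]$ if and only if, on this interval,
\begin{equation}\label{eq:criterion}
\boxed{2\,\hat{K_\rho V}(k)=q_k(\Psi,\Psi)-\big(\partial_t^2+|k|^4\big)\hat\rho(k)\qquad\text{for all }k\in\Gamma^*.}
\end{equation}
\end{corollary}

\subsection{Derivation (Proof of \texorpdfstring{Proposition~\ref{prop:force}}{Proposition 3.1})}

Fix $k$ and consider the operators $E=e^{-ik\cdot x_1}$, $L=-ik\cdot\nabla_{x_1}$ and $J=LE+EL$. Then
\[
\hat{\rho_\Psi}(k)=N\pscal{\Psi,E\Psi},\qquad k\cdot\hat{j_\Psi}(k)=N\pscal{\Psi,J\Psi}.
\]
If $B$ is $E$ or $J$, both $B\Psi$ and $B^*\Psi$ are continuous in time with values in $L^2$. As $\Psi\in C^1([0,\tau];L^2)$, taking difference quotients shows that $\pscal{\Psi,B\Psi}$ is $C^1$, with
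\begin{equation}\label{eq:Heisenberg}
-i\partial_t\pscal{\Psi,B\Psi}=\pscal{(\cT+\cV+\cW)\Psi,B\Psi}-\pscal{B^*\Psi,(\cT+\cV+\cW)\Psi}.
\end{equation}
The contributions of $\cT$ and $\cV$ are bounded forms on $H^2$, so they may be computed as commutators on smooth functions. We have $[L,E]=-|k|^2E$ and $[\cT,E]=-J$, whence
\begin{align*}
[\cT,J]&=-LJ-JL=-4LEL-[L,[L,E]]=-4LEL-|k|^4E,\\
[\cV,J]&=2iE\,k\cdot\nabla V(x_1).
\end{align*}

For $B=E$, the functions $\cV$ and $\cW$ cancel in~\eqref{eq:Heisenberg}. This leaves $\partial_t\hat{\rho_\Psi}(k)=-iN\pscal{\Psi,J\Psi}$, which is the continuity equation. Hence $\partial_t^2\hat{\rho_\Psi}(k)$ is $N$ times the right side of~\eqref{eq:Heisenberg} for $B=J$. To this, $\cT$ contributes $-4N\pscal{L\Psi,EL\Psi}-|k|^4\hat{\rho_\Psi}(k)$ and $\cV$ contributes $-2\hat{K_{\rho_\Psi}V}(k)$. Since $J=E(2L-|k|^2)$ and $J^*=\overline E(2L+|k|^2)$, the contribution of $\cW$ is
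\[
2N\int E\,\cW\big(\overline\Psi\,L\Psi-\overline{L\Psi}\,\Psi-|k|^2|\Psi|^2\big)
=-2N\int E\,\cW\,\big(|k|^2+ik\cdot\nabla_{x_1}\big)|\Psi|^2.
\]
The three contributions add up to~\eqref{eq:force}.\qed

\subsection{Recovering the density (Proof of \texorpdfstring{Corollary~\ref{cor:criterion}}{Corollary 3.2})}

If $\rho_\Psi=\rho$, then~\eqref{eq:force} is~\eqref{eq:criterion}. Conversely, assume~\eqref{eq:criterion} and let $h=\rho_\Psi-\rho$. Both densities have integral $N$, so $\hat h(t,0)=0$. For $k\neq0$, equations~\eqref{eq:force} and~\eqref{eq:criterion} give $(\partial_t^2+|k|^4)\hat h(k)=-2\hat{K_hV}(k)$. The initial data of this oscillator vanish, by the continuity equation and the assumptions at $t=0$. Thus
\[
\hat h(t,k)=-2\int_0^t\frac{\sin\big(|k|^2(t-r)\big)}{|k|^2}\,\hat{K_hV}(r,k)\,\rd r.
\]
The function $m(t)=\sup_k|\hat h(t,k)|$ is continuous because $h\in C^0([0,\tau];L^1)$. By~\eqref{eq:K} and $|k|\geq2\pi$, it satisfies
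\[
m(t)\leq\int_0^tm(r)\sum_{l\in\Gamma^*}|l||\hat V(r,l)|\,\rd r.
\]
The sum is bounded in $r$, so $m=0$ by Grönwall's lemma.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds in momentum space}\label{sec:bounds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Sectors of fixed total momentum}

The projection $\Pi_p$ keeps the Fourier modes $(p_1,\dots,p_N)$ with $p_1+\dots+p_N=p$. A function in its range is said to have momentum $p$. Such a function is multiplied by $e^{ip\cdot a}$ when all the $x_j$ are shifted by $a$. Since $\cH_0$ is invariant under these shifts, $\Pi_p$ commutes with $e^{-it\cH_0}$. The Cauchy--Schwarz inequality gives $|\cP|^2\leq N\cT$, and therefore
\begin{equation}\label{eq:PT}
|p|\,\norm{\Psi}_{H^1}\leq\sqrt N\,\norm{\Psi}_{H^2}\qquad\text{if $\Psi$ has momentum $p$.}
\end{equation}

\begin{lemma}[Convolution bounds]\label{lem:sectors}
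Let $\Phi,\Psi\in H^2(\Lambda^N)$ and let $V$ be smooth with mean zero. For all $k\in\Gamma^*$ and $p\in\Gamma$,
\begin{align}
|q_k(\Phi,\Psi)|&\leq C|k|\sum_{l\in\Gamma}\norm{\Pi_{-l}\Phi}_{H^2}\,\norm{\Pi_{k-l}\Psi}_{H^2},\label{eq:qbound}\\
\norm{\Pi_p\cV\Psi}_{H^2}&\leq C\pscal{p}\sum_{l\in\Gamma^*}|l||\hat V(l)|\,\norm{\Pi_{p-l}\Psi}_{H^2}.\label{eq:Vbound}
\end{align}
\end{lemma}

\begin{proof}
In each term of~\eqref{eq:q} that contains $\cW$, at least one of $\Phi,\Psi$ is not differentiated. We attach $\cW$ to that factor, and to $\Phi$ if there is a choice. Cauchy--Schwarz and~\eqref{eq:Kato} then give
\[
|q_k(\Phi,\Psi)|\leq C|k|\,\norm{\Phi}_{H^2}\big(\norm{\Psi}_{H^2}+|k|\,\norm{\Psi}_{H^1}\big).
\]
By symmetry, the same holds with $\Phi$ and $\Psi$ exchanged on the right. Suppose that $\Phi$ and $\Psi$ have momenta $-l$ and $l'$. Shifting all the variables in~\eqref{eq:q} shows that $q_k(\Phi,\Psi)=0$ unless $l+l'=k$. In that case one of the two momenta has length at least $|k|/2$, and~\eqref{eq:PT} applied to the corresponding function gives $|q_k(\Phi,\Psi)|\leq C|k|\norm{\Phi}_{H^2}\norm{\Psi}_{H^2}$. General $\Phi,\Psi$ are the sums in $H^2$ of their components, and~\eqref{eq:qbound} follows.

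For~\eqref{eq:Vbound} we write $\Pi_p\cV\Psi=\sum_{j=1}^N\sum_{l\in\Gamma^*}\hat V(l)\,e^{il\cdot x_j}\,\Pi_{p-l}\Psi$. With $\chi=\Pi_{p-l}\Psi$, the Leibniz rule gives
\[
\norm{e^{il\cdot x_j}\chi}_{H^2}\leq\norm{\chi}_{H^2}+2|l|\,\norm{\chi}_{H^1}+|l|^2\norm{\chi}_{L^2}\leq C|l|\pscal{p}\norm{\chi}_{H^2}.
\]
In the last step we used $|l|\geq1$ and $|l|^2\leq|l|(|p|+|p-l|)$, together with~\eqref{eq:PT} for $\chi$.
\end{proof}

\subsection{The inverse of the operator \texorpdfstring{$K_\rho$}{Krho}}

The regularity assumed of the data gives a constant $C_0$ such that
\begin{equation}\label{eq:data}
\norm{\Pi_p\Psi_0}_{H^2}+|\hat\rho(t,p)|+|\partial_t^2\hat\rho(t,p)|\leq C_0e^{-\sigma|p|}\qquad\text{for }p\in\Gamma,\ t\in[0,T].
\end{equation}
We encode a mean-zero function $V\in H^1(\Lambda)$ by the sequence $v_k=|k|\hat V(k)$ in $\ell^2(\Gamma^*)$. Then~\eqref{eq:K} reads
\begin{equation}\label{eq:A}
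\hat{K_{\rho(t)}V}(k)=|k|\,\big(A(t)v\big)_k,\qquad A(t)_{kl}=\frac{k\cdot l}{|k||l|}\,\hat\rho(t,k-l).
\end{equation}
We have $\pscal{v,A(t)v}=\int_\Lambda\rho(t)|\nabla V|^2$ and $\norm{v}_{\ell^2}=\norm{\nabla V}_{L^2}$. Hence $A(t)$ is bounded, self-adjoint and norm-continuous in $t$, and $A(t)\geq c$. Its inverse exists and is norm-continuous as well.

\begin{lemma}[Decay of the inverse]\label{lem:K}
There is a $\delta\in(0,\sigma)$ such that
\[
\big|\big(A(t)^{-1}\big)_{kl}\big|\leq\frac2c\,e^{-\delta|k-l|}\qquad\text{for all }k,l\in\Gamma^*,\ t\in[0,T].
\]
\end{lemma}

\begin{proof}
By dominated convergence we can choose $\delta\in(0,\sigma)$ with
\[
C_0\sum_{n\in\Gamma}e^{-\sigma|n|}\big(e^{\delta|n|}-1\big)\leq\frac c2.
\]
Fix $k,l,t$ and let $g$ be the diagonal operator with entries $g_n=e^{\delta\min\{|n-l|,|k-l|\}}$. Both $g$ and $g^{-1}$ are bounded, and $|g_n/g_{n'}-1|\leq e^{\delta|n-n'|}-1$. By~\eqref{eq:data} and Young's inequality, $\norm{gAg^{-1}-A}\leq c/2$. Since $A\geq c$, the inverse $gA^{-1}g^{-1}$ of $gAg^{-1}$ has norm at most $2/c$. Its $(k,l)$ entry is $e^{\delta|k-l|}(A^{-1})_{kl}$.
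\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The inverse problem (Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 2.2})}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Space-time norms}

Let $s=\delta/3$ with $\delta$ from Lemma~\ref{lem:K}, and let $0<\tau\leq T$. For a sequence $a=(a_p)_{p\in\Gamma}$ of continuous functions on $[0,\tau]$, we set
\[
\boxed{\nnorm{a}=\sum_{p\in\Gamma}\,\max_{0\leq t\leq\tau}w_p(t)|a_p(t)|,\qquad w_p(t)=e^{s(2-t/\tau)\pscal{p}}.}
\]
Sequences on $\Gamma^*$ are extended by zero. This norm is invariant under $p\mapsto-p$, and it has the following three properties:
\begin{align}
\nnorm{a*b}&\leq\nnorm{a}\,\nnorm{b},&&\text{where }(a*b)_p=\textstyle\sum_la_lb_{p-l},\label{eq:N1}\\
\nnorm{b}&\leq(\tau/s)\nnorm{a}&&\text{if }|b_p(t)|\leq\pscal{p}\textstyle\int_0^t|a_p(r)|\,\rd r,\label{eq:N2}\\
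\nnorm{a}&\leq C&&\text{if }|a_p(t)|\leq\pscal{p}^4e^{-\delta|p|}.\label{eq:N3}
\end{align}
Indeed, \eqref{eq:N1} follows from $w_p\leq w_lw_{p-l}$, and~\eqref{eq:N3} from $w_p\leq e^{2s\pscal{p}}$ and $2s<\delta$. For~\eqref{eq:N2}, sum over $p$ the following consequence of~\eqref{eq:gain}:
\[
w_p(t)|b_p(t)|\leq\Big(\max_{[0,\tau]}w_p|a_p|\Big)\int_0^t\pscal{p}\frac{w_p(t)}{w_p(r)}\,\rd r\leq\frac\tau s\,\max_{[0,\tau]}w_p|a_p|.
\]

\begin{definition}[Spaces of trajectories]
Let $\cX$ be the space of antisymmetric $\Psi\in C^0([0,\tau];H^2(\Lambda^N))$, and $\cY$ the space of real $V\in C^0([0,\tau]\times\Lambda)$ with mean zero at all times, for which, respectively,
\[
\norm{\Psi}_\cX=\nnorm{\big(\norm{\Pi_p\Psi}_{H^2}\big)_p}<\infty,\qquad
\norm{V}_\cY=\nnorm{\big(|k|\hat V(k)\big)_k}<\infty.
\]
\end{definition}

Both spaces are complete, being closed subspaces of $\ell^1$ sums of spaces of continuous functions. Since $w_p\geq e^{s|p|}$, the expansions of $\Psi\in\cX$ and $V\in\cY$ in momentum converge uniformly in time in $\cB_s$ and $\cA_{s/2}$, respectively. Thus
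\begin{equation}\label{eq:embedding}
\cX\subset C^0([0,\tau];\cB_s),\qquad\cY\subset C^0([0,\tau];\cA_{s/2}).
\end{equation}

\begin{lemma}[The Duhamel term and the nonlinear potential]\label{lem:maps}
For every $\Psi\in\cX$, equation~\eqref{eq:criterion} has exactly one solution $V=V_\Psi$ in $\cY$. There is an $M\geq1$, independent of $\tau$, such that $\norm{\free}_\cX\leq M$ and, for all $V\in\cY$ and $\Phi,\Psi\in\cX$,
\begin{align}
\norm{\cI_V\Psi}_\cX&\leq M\tau\,\norm{V}_\cY\norm{\Psi}_\cX,\label{eq:M1}\\
\norm{V_\Psi}_\cY&\leq M\big(1+\norm{\Psi}_\cX^2\big),\label{eq:M2}\\
\norm{V_\Psi-V_\Phi}_\cY&\leq M\big(\norm{\Psi}_\cX+\norm{\Phi}_\cX\big)\norm{\Psi-\Phi}_\cX.\label{eq:M3}
\end{align}
\end{lemma}

\begin{proof}
The group $e^{-it\cH_0}$ commutes with $\Pi_p$ and is uniformly bounded on $H^2$. The bound on $\free$ therefore follows from~\eqref{eq:data} and~\eqref{eq:N3}. For the same reason, \eqref{eq:Vbound} gives
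\[
\norm{\Pi_p(\cI_V\Psi)(t)}_{H^2}\leq C\pscal{p}\int_0^t\sum_{l\in\Gamma^*}|l||\hat V(r,l)|\,\norm{\Pi_{p-l}\Psi(r)}_{H^2}\,\rd r,
\]
and~\eqref{eq:M1} follows from~\eqref{eq:N2} and~\eqref{eq:N1}.

By~\eqref{eq:A}, equation~\eqref{eq:criterion} says that $Av=f$, where $v_k=|k|\hat V(k)$ and
\[
f_k=\frac{q_k(\Psi,\Psi)-(\partial_t^2+|k|^4)\hat\rho(k)}{2|k|}.
\]
From~\eqref{eq:qbound} and~\eqref{eq:N1} we get
\begin{equation}\label{eq:qnorm}
\nnorm{\big(q_k(\Phi,\Psi)/|k|\big)_k}\leq C\norm{\Phi}_\cX\norm{\Psi}_\cX.
\end{equation}
With~\eqref{eq:data} and~\eqref{eq:N3}, this yields $\nnorm{f}\leq C(1+\norm{\Psi}_\cX^2)$. In particular $f$ is continuous in time with values in $\ell^2$, and so is the unique solution $v=A^{-1}f$. Lemma~\ref{lem:K} gives $|v|\leq\frac2c\,e^{-\delta|\cdot|}*|f|$, so $\nnorm{v}\leq C\nnorm{f}$ by~\eqref{eq:N1} and~\eqref{eq:N3}. Since $f_{-k}=\overline{f_k}$ and $A_{-k,-l}=\overline{A_{kl}}$, uniqueness forces $v_{-k}=\overline{v_k}$. Hence $v$ defines a real potential $V_\Psi\in\cY$ satisfying~\eqref{eq:M2}. The same estimates, applied to
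\[
q_k(\Psi,\Psi)-q_k(\Phi,\Phi)=q_k(\Psi-\Phi,\Psi)+q_k(\Phi,\Psi-\Phi),
\]
prove~\eqref{eq:M3}.
\end{proof}

\subsection{The fixed-point argument}

\begin{proposition}[Local existence and uniqueness]\label{prop:local}
Let $R\geq5M^3$ and $0<\tau\leq\min\{T,1/(8MR)\}$. Then there is exactly one $V\in\cY$ such that $\norm{V}_\cY\leq R$ and $\rho_{\Psi^V}=\rho$ on $[0,\tau]$.
\end{proposition}

\begin{proof}
Let $U$ and $V$ lie in the closed ball of radius $R$ of $\cY$. By~\eqref{eq:M1}, the operator $\cI_V$ has norm at most $1/2$ on $\cX$. Then $(1-\cI_V)^{-1}\free\in\cX$ solves~\eqref{eq:Duhamel}, so it equals $\Psi^V$. Subtracting the equations for $V$ and $U$ gives $\Psi^V-\Psi^U=(1-\cI_V)^{-1}\cI_{V-U}\Psi^U$. Therefore
\[
\norm{\Psi^V}_\cX\leq2M,\qquad\norm{\Psi^V-\Psi^U}_\cX\leq4M^2\tau\,\norm{V-U}_\cY.
\]
By~\eqref{eq:M2} and~\eqref{eq:M3}, the map $\cG[V]=V_{\Psi^V}$ satisfies
\[
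\norm{\cG[V]}_\cY\leq5M^3\leq R,\qquad\norm{\cG[V]-\cG[U]}_\cY\leq16M^4\tau\,\norm{V-U}_\cY\leq\tfrac12\norm{V-U}_\cY.
\]
It thus has exactly one fixed point in the ball. By Corollary~\ref{cor:criterion}, $\cG[V]=V$ holds if and only if $\rho_{\Psi^V}=\rho$ on $[0,\tau]$.
\end{proof}

\subsection{Concluding the proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 2.2}}

\begin{proof}[Existence]
Apply Proposition~\ref{prop:local} with $R=5M^3$ and any admissible $\tau$, and set $T'=\tau$ and $\sigma'=s/2$. By~\eqref{eq:embedding}, the resulting potential $V$ lies in $C^0([0,T'];\cA_{\sigma'})$. Moreover $\Psi^V\in\cX$, so $\Psi^V(t)\in\cB_{\sigma'}$ for all $t\leq T'$.
\end{proof}

\begin{proof}[Uniqueness]
Let $\tilde V$ be as in the theorem. Like $V$, it has mean zero. Let $t_0$ be the largest time in $[0,T'']$ such that $\tilde V=V$ on $[0,t_0)$, and suppose that $t_0<T''$. At time $t_0$ both evolutions are in the same normalized state $\Psi^V(t_0)\in\cB_{\sigma''}$. By the continuity equation, this state and the density $\rho(t_0+\cdot)$ satisfy the assumptions of the theorem, with $\sigma''$ and $T''-t_0$ in place of $\sigma$ and $T$.

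Consider the space $\cY$ and the constants $M$ and $\delta<\sigma''$ of these new data. The Fourier coefficients of $V(t_0+\cdot)$ and $\tilde V(t_0+\cdot)$ are $O(e^{-\sigma''|k|})$, uniformly in time. By~\eqref{eq:N3}, their norms in $\cY$ are bounded by some $R\geq5M^3$ that does not depend on $\tau$. Both potentials produce the density $\rho(t_0+\cdot)$. For small $\tau$, Proposition~\ref{prop:local} then gives $\tilde V=V$ on $[t_0,t_0+\tau]$, against the definition of $t_0$. Hence $t_0=T''$, and by continuity $\tilde V=V$ on $[0,T'']$.
\end{proof}

\end{document}
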